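# First returns of a meander and the unbroken spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof that the spectrum of the adjoint of a principal element of a Frobenius seaweed subalgebra of $\mathfrak{sl}(n)$ is an unbroken sequence of integers, with multiplicities symmetric about $1/2$. Earlier proofs build the associated meander by winding moves and follow the spectrum through each move. We replace this induction by one observation, proved by evaluating a sum of signs in two ways: successive visits of the meander to a block occur at heights that differ by exactly one. The argument also identifies the two ends of the spectrum.

## 1. Introduction

Dergachev & Kirillov [6] attached a planar graph, called a meander, to each seaweed subalgebra of $\mathfrak{sl}(n)$. They showed that the algebra has index zero exactly when this graph is a single path. This note concerns what one sees by walking along that path.

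Let $\mathfrak f$ be a finite-dimensional Lie algebra over a field $\mathbf k$ of characteristic zero. A functional $F\in\mathfrak f^*$ is *Frobenius* if the form $B_F(x,y)=F([x,y])$ is non-degenerate, and $\mathfrak f$ is *Frobenius* (has index zero) if such an $F$ exists. The *principal element* $\hat F\in\mathfrak f$ is then determined by
$$F([\hat F,x])=F(x)\qquad\text{for all }x\in\mathfrak f .$$
Ooms [13] showed that the eigenvalues of $\mathrm{ad}\,\hat F$ are symmetric about $1/2$. For seaweeds in $\mathfrak{sl}(n)$, Gerstenhaber & Giaquinto [8, 9] showed that they are integers which can be read from the meander. They also asserted that no integer between the extremes is missed, but Duflo noticed a gap in the argument for this (see [5]).

The unbroken spectrum theorem is Theorem 9 of Coll, Magnant & Wang [5], who argue by induction over a system of seven winding moves. The simplest proof that we know in the literature, and the closest to ours, is that of Coll, Hyatt & Magnant [4]. They obtain symmetry from a pairing and then show that the eigenvalues on simple root vectors have absolute value $1$, $2$ or $3$. Finally, they carry two unbrokenness statements through a simultaneous induction, with one case for each of three moves derived from the reduction of Panyushev [14]. Cameron et al. [1] extended the theorem to the other Lie types, which we do not consider.

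Our proof uses no moves, no induction and no analysis of simple roots. In Section 3, we show that the height changes by exactly one between successive visits to a block, so that the heights in a block form an interval. This last statement is one of the two induction hypotheses of [4]. In Section 4.1, we show that, together with the pairing of [4], it implies the theorem directly. Section 4.2 contains the standard passage from meanders to Lie algebras on which the earlier proofs also rely. We prove it as well, so the only result about seaweeds that we quote is the criterion of Dergachev & Kirillov.

## 2. Meanders

We follow the conventions of [4] and of Section 4.2 of [5]. Throughout, $n\ge2$, since the spectrum is empty when $n=1$.

**Definition 1.** *Cut $\{1,\dots,n\}$ into consecutive intervals of sizes $a_1,\dots,a_\ell$, called top blocks, and again into consecutive intervals of sizes $b_1,\dots,b_m$, called bottom blocks. A pair $(i,j)$ of elements of a block $A$ is* admissible in $A$ *if $A$ is a top block and $i>j$, or if $A$ is a bottom block and $i<j$. The* seaweed *of type $\frac{a_1|\cdots|a_\ell}{b_1|\cdots|b_m}$ is the subalgebra of $\mathfrak{sl}(n)$ spanned by the space $\mathfrak h$ of traceless diagonal matrices and the matrix units $e_{ij}$ with $(i,j)$ admissible in some block.*

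The *meander* $M$ of this seaweed has vertices $1,\dots,n$, placed in order on a horizontal line. In each block, two distinct vertices are joined when they are mirror images about the center of the block. Edges of top blocks are drawn above the line and edges of bottom blocks below it. Each vertex meets at most one edge on each side, and two edges on the same side are either nested or side by side. We direct each edge $u\to v$ so that $(u,v)$ is admissible in its block. Thus top edges point left and bottom edges point right.

We call $M$ *Frobenius* if, as an undirected graph, it is a single path. By [6], this holds if and only if the seaweed is Frobenius. From now on, $M$ is Frobenius. There is then an integer-valued *height* function $h$ on the vertices, unique up to an additive constant, such that
$$h(u)-h(v)=1\qquad\text{for every edge }u\to v. \tag{1}$$
The difference $h(i)-h(j)$ is the *measure* of the pair $(i,j)$ in the sense of [5].

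The *spectrum* of $M$ is the multiset consisting of the measures of all admissible pairs together with $n-1$ zeros. For a block $A$, let $\sigma(A)$ be the multiset consisting of the measures of the pairs admissible in $A$ together with one zero for each edge of $A$. Since $M$ has $n-1$ edges, its spectrum is the multiset union of the $\sigma(A)$ over all top and bottom blocks. A multiset is *symmetric* if $k$ and $1-k$ have the same multiplicity for every $k$.

For example, take the meander of type $\frac{6|5|3}{14}$, which appears in [4]. Its vertices, in the order in which the path meets them, have the following heights.

| vertex | **9** | 6 | 1 | 14 | 12 | 3 | 4 | **11** | **7** | **8** | **10** | 5 | 2 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| height | **3** | 4 | 3 | 2 | 1 | 2 | 3 | **2** | **1** | **0** | **1** | 2 | 1 | 0 |

The top block $\{7,\dots,11\}$ is shown in bold. Read from left to right, its heights are $1,0,3,1,2$, with jumps as large as three. Read along the path, they are $3,2,1,0,1$, and every step has size one.

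## 3. First returns

In this section, we show that every block behaves as in the example.

**Lemma 2 (First Return).** *Let $A$ be a block, and let $x_0,x_1,\dots,x_r$, with $r\ge1$, be a subpath of $M$ whose only vertices in $A$ are $x_0$ and $x_r$. Then $h(x_0)-h(x_r)=\pm1$.*

*Proof:* The case $r=1$ is (1), so let $r>1$. Exchanging top and bottom replaces $h$ by $-h$, so we may assume that $A$ is a top block. No top edge leaves $A$, so the first and last edges of the subpath are bottom edges. Edges alternate sides along the path. Hence $r$ is odd, and $x_px_{p+1}$ is a bottom edge for even $p$ and a top edge for odd $p$.

Put $s_{p,q}=\operatorname{sgn}(x_q-x_p)$. Adding up (1) along the subpath gives
$$h(x_0)-h(x_r)=\sum_{p\text{ even}}s_{p,p+1}-\sum_{p\text{ odd}}s_{p,p+1}, \tag{2}$$
where $0\le p<r$. We evaluate in two ways the sum
$$T=\sum_{0\le p<q\le r}(-1)^{q-p-1}s_{p,q},$$
which has one term for each pair of vertices of the subpath.

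Say that a vertex is *outside* an edge if it lies to the left of both ends or to the right of both ends. If $x_q$ is outside $x_px_{p+1}$, then the two terms pairing $x_q$ with $x_p$ and with $x_{p+1}$ cancel, because they have the same factor $s$ and opposite coefficients. Given two edges on the same side, one of them has both its ends outside the other. So the four terms pairing an end of one with an end of the other add up to zero.

First group the vertices of the subpath into its bottom edges. The terms between different groups cancel, leaving
$$T=\sum_{p\text{ even}}s_{p,p+1}.$$
Next group them into its top edges and the remaining pair $\{x_0,x_r\}$. Each of these top edges lies in a top block other than $A$, so $x_0$ and $x_r$ are outside it. Again the terms between different groups cancel, leaving
$$T=\sum_{p\text{ odd}}s_{p,p+1}+s_{0,r}.$$
By (2), we get $h(x_0)-h(x_r)=s_{0,r}=\pm1$. $\square$

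**Corollary 3.** *For every block $A$, the set $h(A)$ is an interval of integers.*

*Proof:* List the vertices of $A$ in the order in which the path meets them. By Lemma 2, consecutive heights in the list differ by one. $\square$

**Remark** The lemma has a geometric explanation, which the proof does not need. If the edges are drawn as semicircles, then (2) counts the signed half-turns of the tangent. Since none of its edges passes over $A$, the subpath can be completed to a simple closed curve by one more upper semicircle. By Hopf's Umlaufsatz [11], the tangent of such a curve makes one full turn. The sum $T$ is a discrete form of Hopf's device of considering all secants at once. Half-turn counts like (2) are also familiar as the Morse numbers of Sturm meanders; see Fusco & Rocha [7] and Rocha & Fiedler [15].

## 4. Spectrum

*4.1. The spectrum of a meander*

We begin with the pairing of Coll, Hyatt & Magnant [4].

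**Lemma 4 (Pairing).** *For every block $A$, the multiset $\sigma(A)$ is symmetric.*

*Proof:* For each edge $u\to v$ of $A$ and each vertex $w$ strictly between $u$ and $v$, match $(u,w)$ with $(w,v)$. Both pairs are admissible in $A$, and their measures add up to $h(u)-h(v)=1$. Every admissible pair of $A$ that is not an edge occurs exactly once in this way, namely for the edge at whichever of its two vertices is farther from the center of $A$. Finally, match each edge, whose measure is $1$, with the zero assigned to it. $\square$

The next result contains both Theorem 9 of [5] and its block-by-block refinement, Fact 10 of [5].

**Theorem 5.** *Let $A$ be a block of a Frobenius meander with $|A|\ge2$, and put $d_A=\max h(A)-\min h(A)$. Then $\sigma(A)$ is symmetric, and its values are exactly the integers from $1-d_A$ to $d_A$. Consequently, the spectrum of the meander is symmetric, and its values are exactly the integers from $1-d$ to $d$, where $d=\max_A d_A$.*

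*Proof:* Let $u\to v$ be an edge of $A$ and let $w$ be any vertex of $A$. Since $(u,v)$ is admissible in $A$, so is at least one of $(u,w)$ and $(w,v)$. Their measures add up to $1$, so Lemma 4 shows that both measures occur in $\sigma(A)$. Thus $\sigma(A)$ contains both of the sets
$$h(u)-h(A)\qquad\text{and}\qquad h(A)-h(v). \tag{3}$$

Choose a highest and a lowest vertex of $A$. They are distinct, and only the center of $A$ can fail to lie on an edge of $A$. By (1), there is therefore an edge $u\to v$ of $A$ with $u$ highest or $v$ lowest. For this edge, Corollary 3 shows that one of the sets in (3) is $\{0,1,\dots,d_A\}$. No element of $\sigma(A)$ exceeds $d_A$, so by symmetry its values are exactly $1-d_A,\dots,d_A$.

Blocks of size one contribute nothing, and the last assertion follows by taking the union over all blocks. $\square$

In the example of Section 2, the bottom block gives $d=4$, so the spectrum has values $-3,\dots,4$.

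*4.2. The spectrum of a principal element*

The following link between meanders and principal elements is known [6, 8, 9, 13]; see also Section 5 of [4] and [12]. We include a proof for completeness.

**Proposition 6.** *Let $\hat F$ be any principal element of a Frobenius seaweed $\mathfrak f\subseteq\mathfrak{sl}(n)$. Then $\mathrm{ad}\,\hat F$ is diagonalizable on $\mathfrak f$, and its eigenvalues, with multiplicity, form the spectrum of the meander of $\mathfrak f$.*

*Proof:* Let $F_0=\sum_{u\to v}e_{uv}^*$, and let $H\in\mathfrak h$ differ from $\mathrm{diag}(h(1),\dots,h(n))$ by a scalar matrix. Then $[H,e_{ij}]=(h(i)-h(j))e_{ij}$ and $[H,\mathfrak h]=0$, so $\mathrm{ad}\,H$ is diagonalizable with the stated eigenvalues. By (1), we have $F_0([H,x])=F_0(x)$ for all $x\in\mathfrak f$. It remains to show that $F_0$ is Frobenius and that the choice of Frobenius functional does not matter.

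Since $M$ is a tree, the functionals $D\mapsto D_{uu}-D_{vv}$, one for each edge $u\to v$, form a basis of $\mathfrak h^*$. Let $\{D^{uv}\}$ be the dual basis of $\mathfrak h$. Together with the admissible $e_{ij}$, it gives a basis of $\mathfrak f$. The matching in Lemma 4 defines an involution $x\mapsto\bar x$ of this basis. It exchanges $e_{uv}$ with $D^{uv}$, and $e_{uw}$ with $e_{wv}$ when $w$ is strictly between $u$ and $v$.

Again since $M$ is a tree, there is an integer-valued function $g$ with $g(u)-g(v)=|u-v|$ on every edge $u\to v$. Assign weights by
$$\mathrm{wt}(e_{ij})=|i-j|-g(i)+g(j),\qquad \mathrm{wt}(D^{uv})=0.$$
The form $B_{F_0}$ equals $\pm1$ on the pairs of basis vectors $\{D^{uv},e_{uv}\}$ and $\{e_{uw},e_{wv}\}$, where $u\to v$ is an edge and $w\ne u,v$. It vanishes on all other pairs. In the first case both weights are zero. In the second they add up to
$$|u-w|+|w-v|-|u-v|\ge0,$$
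with equality exactly when $w$ is between $u$ and $v$. Hence $\mathrm{wt}(\bar y)=-\mathrm{wt}(y)$, and $B_{F_0}(x,\bar y)\ne0$ forces $x=y$ or $\mathrm{wt}(x)>\mathrm{wt}(y)$. When the basis is ordered by weight, the matrix $\big(B_{F_0}(x,\bar y)\big)$ is triangular with diagonal entries $\pm1$. So $F_0$ is Frobenius and $\hat F_0=H$.

Finally, extend scalars to the algebraic closure of $\mathbf k$. The seaweed is the stabilizer of two flags, so it is the Lie algebra of an algebraic group $G$. For a Frobenius functional $F$, the map $x\mapsto F([x,-])$ is onto $\mathfrak f^*$, so the $G$-orbit of $F$ is Zariski open. Two nonempty open subsets of $\mathfrak f^*$ meet. Hence $F$ and $F_0$ lie in one orbit, and so do $\hat F$ and $H$. Thus $\mathrm{ad}\,\hat F$ and $\mathrm{ad}\,H$ are similar over the algebraic closure, and therefore over $\mathbf k$. $\square$

Theorem 5 and Proposition 6 together give the assertion of Gerstenhaber & Giaquinto.

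**Theorem 7.** *Let $\hat F$ be a principal element of a Frobenius seaweed subalgebra of $\mathfrak{sl}(n)$, $n\ge2$, over a field of characteristic zero. The eigenvalues of $\mathrm{ad}\,\hat F$ are exactly the integers $1-d,\dots,d$, with $d$ as in Theorem 5. For every $k$, the eigenspaces of $k$ and $1-k$ have the same dimension.*

## 5. Conclusion

The proof uses two features of a meander. Edges do not cross, and no edge passes over another block on its own side; this makes the heights in each block an interval. Each block is also matched by a reflection; this gives the symmetry, and turns the interval of heights into an interval of eigenvalues.

The unimodality of the multiplicities, conjectured in [5], cannot follow from these features alone. It holds for maximal parabolics, by Giaquinto, Irving, Lauve & Mastnak [10] and, in strict form, by Coll [3]. However, Coll [2] has constructed Frobenius parabolics for which it fails.
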